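\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{theorem1*}{Theorem \ref{lidskii}}
\newtheorem*{theorem2*}{Theorem \ref{hstar}}
\newtheorem*{theorem3*}{Theorem \ref{lc}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\ee{{\bf e}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bj{{\bf j}}
\def\bk{{\bf k}}
\def\bl{{\bf l}}
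\def\vol{\operatorname{vol}}
\def\CT{\operatorname{CT}}
\def\indeg{\operatorname{indeg}}
\def\outdeg{\operatorname{outdeg}}
\def\dyn{\mathrm{dyn}}

\begin{document}

\title[Ehrhart series of flow polytopes of signed graphs]{Ehrhart series of flow polytopes of signed graphs and the Kostant partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the M\'esz\'aros--Morales volume formula from loopless signed graphs with netflow $(2,0,\ldots,0)$ to all signed graphs and all netflows with one source, and we give the matching formula for lattice points. For the netflow $(2,0,\ldots,0)$ we express the whole $h^*$-polynomial as a nonnegative combination of values of the ordinary Kostant partition function. We deduce that this polynomial is log-concave for every signed graph, and hence for every unit flow polytope of an acyclic digraph. We also show that no volume formula of the same shape covers two sources, unless $\mathrm{FP}=\#\mathrm{P}$.
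\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we compute volumes and Ehrhart series of flow polytopes of signed graphs by changing variables in the generating series of the Kostant partition function. A translation yields signed analogues of the Lidskii formulas. A fractional linear substitution yields the $h^*$-polynomial, in a form from which we prove its log-concavity. We apply these results to the Chan-Robbins-Yuen polytopes of types $A$, $C$ and $D$.

A \textbf{signed graph} $G$ on the vertex set $[n]$ has negative edges $(i,j,-)$ with $i<j$ and positive edges $(i,j,+)$ with $i\leq j$. They stand for the roots $\ee_i-\ee_j$ and $\ee_i+\ee_j$. The \textbf{flow polytope} $\F_G(\ba)$ consists of all ways of writing the netflow $\ba$ as a nonnegative combination of these roots, and the \textbf{Kostant partition function} $K_G(\ba)$ is its number of lattice points.

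When all edges are negative, Postnikov and Stanley found that the volume of the unit flow polytope is a value of $K_G$. The Lidskii formulas of Baldoni and Vergne \cite{BV} extend this to every netflow with a single sink or, after reversing the edges, a single source; see also \cite{MM19}. For signed graphs, M\'esz\'aros and Morales introduced the \textbf{dynamic Kostant partition function}, given by
\begin{equation}\label{dyn}
\sum_{\bc\in\Z^n}K_G^{\dyn}(\bc)\,{\bf x}^{\bc}=\prod_{(i,j,-)\in E(G)}(1-x_ix_j^{-1})^{-1}\prod_{(i,j,+)\in E(G)}(1-x_i-x_j)^{-1},
\end{equation}
and proved the following. For $i\geq2$, put $d_i=\indeg_G(i)-1$.

\begin{theorem*}[\cite{MM}]
If $G$ is a loopless connected signed graph on $[n]$, then
\[
\vol\F_G(2,0,\ldots,0)=K_G^{\dyn}(0,d_2,\ldots,d_n).
\]
\end{theorem*}

Zeilberger \cite{Z} and Kim \cite{K} evaluated the right side for the complete graph of type $D$. Corteel, Kim and M\'esz\'aros \cite{CKM} proved the identity for the complete graph of type $C$, which has loops. They asked for which graphs with loops it holds, and whether some generalization of the Kostant partition function gives the volume for every signed graph and netflow. For general netflows there are residue algorithms \cite{BBCV}, whose terms may cancel. More recently, Berggren \cite{Be} constructed unimodular triangulations of bounded turbulence polyhedra, which are flow polytopes of signed graphs, and asked which results on volumes and $h^*$-polynomials carry over to them.

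Our first result allows loops and every netflow whose only source is the vertex $1$. Call $G$ \textbf{rooted} if it has a positive edge and every vertex $i\geq2$ has an incoming edge. For these netflows this is no loss of generality (Remark \ref{wlog}). Write $N$ for the number of edges, $D=N-n$, and
\[
\ba(\bb)=(2b_1+b_2+\cdots+b_n,\,-b_2,\ldots,-b_n).
\]

\begin{theorem1*}[volume part]
For every rooted signed graph $G$ and every $\bb\in\N^n$,
\[
\vol\F_G(\ba(\bb))=\sum_{j_1+\cdots+j_n=D}\binom{D}{j_1,\ldots,j_n}b_1^{j_1}\cdots b_n^{j_n}\,K_G^{\dyn}(0,d_2-j_2,\ldots,d_n-j_n).
\]
\end{theorem1*}

The full statement also gives a cancellation-free formula for $K_G(\ba(\bb))$. Taking $\bb=\ee_1$ shows that the identity of \cite{MM} holds for all rooted graphs with loops, which answers the first question of \cite{CKM}.

Our second result refines the volume of $\F_G(2\ee_1)$ to its $h^*$-polynomial, and it needs only the \emph{ordinary} Kostant partition function. Put $o_i=\outdeg_G(i)-1$, where every end of a positive edge counts as outgoing.

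\begin{theorem2*}
If $G$ is rooted and $o_i\geq0$ for all $i\geq2$, then the coefficient of $q^m$ in the $h^*$-polynomial of $\F_G(2\ee_1)$ is
\[
h^*_m=\sum_{|\bk|+|\bl|=2m}\ \prod_{i=2}^n\binom{d_i}{k_i}\binom{o_i}{l_i}\,K_G(0,k_2-l_2,\ldots,k_n-l_n).
\]
\end{theorem2*}

So each coefficient counts integer flows, and we use this to prove the following.

\begin{theorem3*}
For every signed graph $G$ such that $\F_G(2\ee_1)$ is nonempty, the $h^*$-polynomial of $\F_G(2\ee_1)$ is log-concave with no internal zeros. The same holds for the unit flow polytope of every acyclic digraph.
\end{theorem3*}

To our knowledge the last two theorems are new even for signless graphs. There the $h^*$-polynomial is known to be a descent enumerator, by Gonz\'alez D'Le\'on, Hanusa and Yip \cite{GHY}. By \cite{MMS}, Theorem \ref{lc} covers the order polytopes of strongly planar posets; for posets of width two, log-concavity is due to Alexandersson and Jal \cite{AJ}. In contrast, Ferroni \cite{F} has shown that lattice polytopes with the integer decomposition property can have $h^*$-polynomials that are not even unimodal.

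We do not obtain a formula for all netflows. Instead we show that Theorem \ref{lidskii} cannot be extended to them in its present shape: such a formula for two sources would imply $\mathrm{FP}=\#\mathrm{P}$ (Proposition \ref{hard}).

\medskip

\noindent{\bf Outline:} Section \ref{sec:defs} fixes notation and sets up the changes of variables. Section \ref{sec:vol} treats volumes and lattice points for one source and explains the obstruction for two. Section \ref{sec:h} computes the $h^*$-polynomial, and Section \ref{sec:lc} proves log-concavity, together with $\gamma$-positivity when indegrees equal outdegrees. In Section \ref{sec:cry} we specialize to the Chan-Robbins-Yuen polytopes and settle the conjecture of \cite{MM} on the netflow $(1,1,0,\ldots,0)$.

\section{Signed graphs, Kostant partition functions, and flows}\label{sec:defs}

In this section we collect the definitions, reduce to rooted graphs, and write sums of Kostant partition functions as integrals. We use $\N=\{0,1,2,\ldots\}$, and $|\bc|$ denotes the sum of the entries of $\bc$.

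Let $G$ be a signed graph on $[n]$ with $N$ edges, of which $P$ are positive. Multiple edges and loops $(i,i,+)$ are allowed. Let $\alpha_e$ be the root of the edge $e$, and let $M_G$ be the matrix with columns $\alpha_e$. Then
\[
\F_G(\ba)=\{f\in\R_{\geq0}^N\mid M_Gf=\ba\},\qquad K_G(\ba)=\#(\F_G(\ba)\cap\Z^N).
\]
The \textbf{indegree} of $j$ is the number of edges $(i,j,-)$. The \textbf{outdegree} of $i$ is the number of edges $(i,j,-)$ plus the number of ends of positive edges at $i$, so a loop counts twice. We set
\[
d_1=P-1,\qquad d_i=\indeg_G(i)-1,\qquad o_i=\outdeg_G(i)-1\qquad(2\leq i\leq n).
\]
Note that $D=N-n=d_1+d_2+\cdots+d_n$, and that $G$ is rooted exactly when all $d_i\geq0$.

A rooted graph has a spanning tree of negative edges and a positive edge. Hence its roots generate the lattice of integer vectors with even sum, and $\ker M_G$ has dimension $D$. The \textbf{normalized volume} $\vol\F_G(\ba)$ is $D!$ times the $D$-dimensional volume for which $\ker M_G\cap\Z^N$ has covolume one. For $\ba\in\Z^n$ with even sum,
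\begin{equation}\label{limit}
\vol\F_G(\ba)=D!\lim_{t\to\infty}K_G(t\ba)/t^D .
\end{equation}

\begin{remark}\label{wlog}
Suppose that $a_i\leq0$ for all $i\geq2$ and that $\F_G(\ba)$ is nonempty. Then $\ba=\ba(\bb)$ with $\bb\geq0$, where $b_1$ is the total flow on the positive edges. If a vertex $i\geq2$ has no incoming edge, then $a_i=0$ and all edges at $i$ carry zero flow, so $i$ can be deleted. Repeat this as long as possible. If no positive edge is left, add a loop at $1$, which also carries zero flow. The result is a rooted graph with the same polytope. When $\ba=2\ee_1$, we can in the same way delete vertices $i\geq 2$ with no outgoing edge, so we may also assume $o_i\geq0$.
\end{remark}

\begin{example}\label{typeA}
Let $H$ be a graph on $[n+1]$ with only negative edges, and let $G$ be obtained by replacing each edge $(i,n+1,-)$ by $(1,i,+)$. The linear map that fixes $\ee_1,\ldots,\ee_n$ and sends $\ee_{n+1}$ to $-\ee_1$ is injective on vectors with sum zero, and it takes $M_H$ to $M_G$. Therefore the \textbf{unit flow polytope} $\F_H(\ee_1-\ee_{n+1})$ equals $\F_G(2\ee_1)$. The degrees of the vertices $2,\ldots,n$ are unchanged.
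\end{example}

The generating series
\[
\Phi_G({\bf z})=\sum_{\ba\in\Z^n}K_G(\ba)\,{\bf z}^{\ba}=\prod_{(i,j,-)\in E(G)}(1-z_iz_j^{-1})^{-1}\prod_{(i,j,+)\in E(G)}(1-z_iz_j)^{-1}
\]
converges absolutely for $|z_1|<\cdots<|z_n|<1$. Fix radii $0<\rho_2<\cdots<\rho_n<1$ and let $T$ be the torus $|z_i|=\rho_i$, $2\leq i\leq n$. For $0<s<\rho_2$, integrating term by term gives
\begin{equation}\label{integral}
\sum_{t\geq0}K_G(t,a_2,\ldots,a_n)s^t=\int_T\Phi_G(s,z_2,\ldots,z_n)\prod_{i=2}^n z_i^{-a_i}\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.
\end{equation}

\begin{lemma}\label{subst}
Let $\psi_s(u)=u+s$ or $\psi_s(u)=(u+s)/(1+su)$. For all sufficiently small $s>0$, the integral \eqref{integral} can be computed by substituting $z_i=\psi_s(u_i)$ and integrating over $(u_2,\ldots,u_n)\in T$.
\end{lemma}

\begin{proof}
The integrand is a holomorphic form of top degree, hence closed, on the domain $s<|z_2|<\cdots<|z_n|<1$. As $\sigma\to0$, the map $\psi_\sigma$ tends to the identity uniformly on the unit disk. So for small $s$, applying $\psi_\sigma$ to each coordinate of $T$, for $0\leq\sigma\leq s$, gives a homotopy inside this domain. Stokes' theorem completes the proof.
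\end{proof}

In both cases $z_1=s=\psi_s(0)$, so we set $u_1=0$. Since $z_1$ occurs in $\Phi_G$ with nonnegative exponents only, setting it to zero selects the terms $K_G(0,c_2,\ldots,c_n)$. These count flows that avoid the vertex $1$.

\section{Volume and lattice points of flow polytopes}\label{sec:vol}

In this section we prove the Lidskii formulas for signed graphs, and then show that they do not extend to two sources. The substitution is the signed counterpart of the change of variables used by Baldoni and Vergne \cite{BV} in type $A$.

\subsection{Netflows with one source}

To count lattice points we need a refinement of $K_G^{\dyn}$.

\begin{definition}
For $m\in\N$ and $\bc\in\Z^n$, define $K_G^{(m)}(\bc)$ by
\[
\sum_{m,\bc}K_G^{(m)}(\bc)\,\tau^m{\bf x}^{\bc}=\prod_{(i,j,-)\in E(G)}(1-x_ix_j^{-1})^{-1}\prod_{(i,j,+)\in E(G)}\bigl(1-\tau(x_i+x_j+x_ix_j)\bigr)^{-1},
\]
and put $K_G^{(m)}=0$ for $m<0$.
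\end{definition}

In words, each negative edge carries a nonnegative integer flow, and each positive edge carries a Delannoy path whose three kinds of steps contribute $\ee_i$, $\ee_j$ and $\ee_i+\ee_j$. There are $m$ steps in all, and the total contribution is $\bc$. Since $|\bc|-m$ is the number of diagonal steps, comparison with \eqref{dyn} gives
\begin{equation}\label{top}
K_G^{(m)}(\bc)=0\ \text{ for } m>|\bc|,\qquad K_G^{(|\bc|)}(\bc)=K_G^{\dyn}(\bc).
\end{equation}

\begin{theorem}\label{lidskii}
Let $G$ be a rooted signed graph on $[n]$, with loops allowed, and let $\bb\in\N^n$. Then
\begin{align}
K_G(\ba(\bb))&=\sum_{\bj\in\N^n,\ |\bj|\leq D}\ \prod_{i=1}^n\binom{b_i+d_i}{j_i}\,K_G^{(j_1-d_1)}(0,d_2-j_2,\ldots,d_n-j_n),\label{points}\\
\vol\F_G(\ba(\bb))&=\sum_{\bj\in\N^n,\ |\bj|=D}\binom{D}{j_1,\ldots,j_n}b_1^{j_1}\cdots b_n^{j_n}\,K_G^{\dyn}(0,d_2-j_2,\ldots,d_n-j_n).\label{volume}
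\end{align}
In particular, $\vol\F_G(2\ee_1)=K_G^{\dyn}(0,d_2,\ldots,d_n)$.
\end{theorem}

By homogeneity \eqref{volume} holds for rational $\bb\geq0$ too, so it also covers integer netflows with odd sum.

\begin{example}[Application of Theorem \ref{lidskii}]
Let $G$ have three edges $(1,2,-)$ and a loop at $2$. Then $D=d_2=2$ and $K_G^{\dyn}(0,c)=2^c$ for $c\geq0$, so the volume is $4b_1^2+4b_1b_2+b_2^2$. Indeed, the polytope is a unit triangle dilated by $2b_1+b_2$. In \cite{CKM} this graph, with an additional isolated vertex, is offered as a counterexample to the identity of \cite{MM} in the presence of loops. Once the isolated vertex is removed, and with $K_G^{\dyn}$ defined by \eqref{dyn}, both sides equal $4$.
\end{example}

\begin{proof}[Proof of Theorem \ref{lidskii}]
Take $a_i=-b_i$ in \eqref{integral} and apply Lemma \ref{subst} with $z_i=s+u_i$. Write $u_i=sv_i$, so that $z_i=s(1+v_i)$ and $v_1=0$. Put $q=s^2$ and $\tau=q/(1-q)$. Then
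\begin{gather*}
\frac1{1-z_i/z_j}=\frac{1+v_j}{v_j}\cdot\frac1{1-v_i/v_j},\qquad
\frac1{1-z_iz_j}=\frac1{1-q}\cdot\frac1{1-\tau(v_i+v_j+v_iv_j)},\\
z_i^{b_i}\frac{dz_i}{z_i}=s^{b_i}(1+v_i)^{b_i-1}v_i\,\frac{dv_i}{v_i}.
\end{gather*}
On the torus $|v_i|=\rho_i/s$ we have $|v_i|<|v_j|$ for $i<j$, and
\[
\tau(|v_i|+|v_j|+|v_iv_j|)\leq\frac{2s\rho_n+\rho_n^2}{1-s^2}<1
\]
for small $s$. So all the geometric series converge absolutely, and the integral is a constant term in $v_2,\ldots,v_n$. There are $d_j+1$ negative edges entering $j$ and $d_1+1$ positive edges, so
\[
\sum_{t}K_G(t,-b_2,\ldots,-b_n)s^t=\frac{s^{b_2+\cdots+b_n}}{(1-q)^{d_1+1}}\CT\prod_{i=2}^n\frac{(1+v_i)^{b_i+d_i}}{v_i^{d_i}}\sum_{m,\,\bc}K_G^{(m)}(0,\bc)\,\tau^m{\bf v}^{\bc},
\]
where $\bc=(c_2,\ldots,c_n)$. The exponents $b_i+d_i$ are nonnegative. The term $v_i^{j_i}$ of $(1+v_i)^{b_i+d_i}$ contributes only when $c_i=d_i-j_i$. By \eqref{top}, only finitely many $m$ then occur. Moreover,
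\[
[q^{b_1}]\,\frac{\tau^m}{(1-q)^{d_1+1}}=\binom{b_1+d_1}{m+d_1}.
\]
Extracting the coefficient of $s^{2b_1+b_2+\cdots+b_n}$ and setting $j_1=m+d_1$ gives \eqref{points}. The condition $m\leq|\bc|$ of \eqref{top} becomes $|\bj|\leq D$.

Now replace $\bb$ by $t\bb$. The term of \eqref{points} indexed by $\bj$ is a polynomial in $t$ of degree at most $|\bj|$, and the coefficient of $t^{|\bj|}$ in its product of binomial coefficients is $\prod_ib_i^{j_i}/j_i!$. When $|\bj|=D$ we have $j_1-d_1=|\bc|$, so \eqref{limit} and \eqref{top} give \eqref{volume}.
\end{proof}

\subsection{Netflows with two sources}

By a \textbf{formula of Lidskii type} we mean an identity
\begin{equation}\label{shape}
\vol\F_G(\ba)=\sum_{\bc\in\{-L,\ldots,L\}^n}w_0(|\bc|)\,w_1(c_1)\cdots w_n(c_n)\,K(\bc),
\end{equation}
where $K$ is $K_G$ or $K_G^{\dyn}$, and $L$ is a polynomial in $N$. The weights $w_i(\cdot)$ are rational numbers of either sign, computable in polynomial time from $G$ and the binary expansion of $\ba$. Equation \eqref{volume} has this shape, since $c_i=d_i-j_i$ for $i\geq2$ and $j_1=d_1+|\bc|$.

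\begin{proposition}\label{hard}
If a formula of Lidskii type holds for all rooted signed graphs and all integer netflows with two positive entries, then every function in $\#\mathrm{P}$ is computable in polynomial time.
\end{proposition}

\begin{proof}
Dyer and Frieze \cite{DF} proved that it is $\#\mathrm{P}$-hard to compute the volume of
\[
Q=\Bigl\{y\in[0,1]^{n-2}\Bigm|\sum_{i=3}^nb_iy_i\leq\beta\Bigr\}
\]
for positive integers $b_3,\ldots,b_n,\beta$ given in binary. We may assume $\beta<\sum b_i$. Let $G$ have the edges $(1,1,+)$ and $(1,2,-)$, and the edges $(1,i,-)$ and $(2,i,-)$ for $i\geq3$. Let $\ba=(\beta,\sum b_i-\beta,-b_3,\ldots,-b_n)$. The loop carries zero flow. Writing $b_iy_i$ for the flow on $(1,i,-)$ identifies $\F_G(\ba)$ with $Q$. Thus $\vol\F_G(\ba)$ is $(n-2)!\prod b_i$ times the Euclidean volume of $Q$.

It remains to evaluate \eqref{shape} for this graph in polynomial time. Let $\Phi_0(x_1,x_2)$ be the factor that the first two edges contribute to the generating series of $K$. It is $(1-x_1/x_2)^{-1}$ times $(1-x_1^2)^{-1}$ or $(1-2x_1)^{-1}$. The polynomial
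\[
\Pi(x_1,x_2)=\prod_{i=3}^n\ \sum_{k=0}^Lw_i(-k)\,(x_1^k+x_1^{k-1}x_2+\cdots+x_2^k)
\]
has degree at most $nL$ and can be expanded in polynomial time. If $\Pi_k$ is its homogeneous part of degree $k$, the right side of \eqref{shape} equals
\[
\sum_{c_1,c_2,k}w_0(c_1+c_2-k)\,w_1(c_1)\,w_2(c_2)\,[x_1^{c_1}x_2^{c_2}]\,\Phi_0\Pi_k .
\]
This sum has polynomially many terms, each computable in polynomial time.
\end{proof}

\begin{remark}
There is also an unconditional obstruction. No identity $\vol\F_G(1,3)=\sum_{\bc}w(\bc)K_G^{\dyn}(\bc)$ holds for all rooted $G$ on two vertices with weights $w\geq0$ that depend only on the indegrees and outdegrees. To see this, let $G$ consist of $(1,2,-)$ and a loop at each vertex, and let $G'$ consist of $(1,2,-)$ and two edges $(1,2,+)$. The degrees agree, and both dynamic functions are positive exactly when $c_1\geq0$ and $c_1+c_2\geq0$. However, $\F_G(1,3)$ has positive volume and $\F_{G'}(1,3)$ is empty.
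\end{remark}

\section{The $h^*$-polynomial of the flow polytope $\F_G(2\ee_1)$}\label{sec:h}

In this section we use the second substitution of Lemma \ref{subst}. It commutes with $z\mapsto1/z$, and for this reason it returns the series $\Phi_G$ itself.

The polytope $\F_G(2\ee_1)$ has integer vertices \cite[Section 3]{MM}. Its \textbf{$h^*$-polynomial} $h^*_G(q)=\sum_mh_m^*q^m$ is defined by
\[
\sum_{t\geq0}K_G(2t\ee_1)q^t=\frac{h_G^*(q)}{(1-q)^{\dim\F_G(2\ee_1)+1}},
\]
and $h^*_G(1)$ is its normalized volume. Below, the vectors $\bk$, $\bl$ and $\bc$ are indexed by $2,\ldots,n$, and $\bk$ and $\bl$ have entries in $\N$.

\begin{theorem}\label{hstar}
Let $G$ be a rooted signed graph on $[n]$ with $o_i\geq0$ for all $i\geq2$. Then $\F_G(2\ee_1)$ has dimension $D$, and
\begin{equation}\label{ct}
h_G^*(s^2)=\CT\ \Phi_G(0,u_2,\ldots,u_n)\prod_{i=2}^n(1+su_i^{-1})^{d_i}(1+su_i)^{o_i}.
\end{equation}
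Equivalently,
\begin{equation}\label{coeff}
h^*_m=\sum_{|\bk|+|\bl|=2m}\ \prod_{i=2}^n\binom{d_i}{k_i}\binom{o_i}{l_i}\,K_G(0,\bk-\bl).
\end{equation}
\end{theorem}

\begin{example}[Application of Theorem \ref{hstar}]
Let $G$ have all edges $(i,j,\pm)$ with $1\leq i<j\leq4$, and put $\bc=\bk-\bl$. Since $d_2=0$, only $k_2=l_2=0$ contributes. We have $(d_3,o_3)=(1,3)$ and $(d_4,o_4)=(2,2)$. The relevant values of $(c_3,c_4)$ are $(0,0)$, $(1,1)$ and $(1,-1)$, each with one flow. Therefore
\[
h_G^*(q)=(1+3q)(1+4q+q^2)+2(2q+2q^2)=1+11q+17q^2+3q^3.
\]
The sum of the coefficients is $32$, the volume found in \cite{MM}.
\end{example}

\begin{proof}[Proof of Theorem \ref{hstar}]
Take $a_2=\cdots=a_n=0$ in \eqref{integral}, and apply Lemma \ref{subst} with $z_i=(u_i+s)/(1+su_i)$ and $u_1=0$. Direct calculation gives
\begin{align*}
\frac1{1-z_i/z_j}&=\frac{(1+su_i)(1+s/u_j)}{1-s^2}\cdot\frac1{1-u_i/u_j},\\
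\frac1{1-z_iz_j}&=\frac{(1+su_i)(1+su_j)}{1-s^2}\cdot\frac1{1-u_iu_j},\\
\frac{dz_i}{z_i}&=\frac{1-s^2}{(1+su_i)(1+s/u_i)}\cdot\frac{du_i}{u_i}.
\end{align*}
Thus each outgoing end at a vertex $i\geq2$ contributes a factor $1+su_i$, and each incoming end contributes $1+s/u_i$. The measure removes one factor of each kind. The total exponent of $1-s^2$ is $-N+(n-1)=-(D+1)$, and the remaining factors form $\Phi_G(0,u_2,\ldots,u_n)$. This series converges absolutely on $T$. Hence
\[
\sum_{t\geq0}K_G(t\ee_1)s^t=\frac{C(s)}{(1-s^2)^{D+1}},
\]
where $C(s)$ is the right side of \eqref{ct}.

Expanding the binomials gives
\[
C(s)=\sum_{\bk,\bl}s^{|\bk|+|\bl|}\prod_{i=2}^n\binom{d_i}{k_i}\binom{o_i}{l_i}K_G(0,\bk-\bl).
\]
Since $K_G$ vanishes on vectors with odd sum, both $C(s)$ and the series on the left are even in $s$. Also, $C$ is a polynomial with nonnegative coefficients and constant term $1$. So the Ehrhart series has a pole of order exactly $D+1$ at $q=1$. The dimension is therefore $D$, and $C(s)=h_G^*(s^2)$.
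\end{proof}

Setting $s=1$ in \eqref{ct} gives a volume formula that does not involve dynamic flows.

\begin{corollary}
Under the hypotheses of Theorem \ref{hstar},
\[
\vol\F_G(2\ee_1)=K_G^{\dyn}(0,d_2,\ldots,d_n)=\sum_{\bc}\ \prod_{i=2}^n\binom{d_i+o_i}{d_i-c_i}K_G(0,\bc).
\]
\end{corollary}

\section{Log-concavity of the $h^*$-polynomial}\label{sec:lc}

In this section we prove a counting inequality for finite sets of lattice points, apply it to flows, and combine the result with \eqref{coeff}.

\subsection{A counting inequality}

Lemma \ref{four} is in the tradition of the Ahlswede--Daykin inequality \cite{AD} and of the discrete Brunn--Minkowski inequalities of Halikias, Klartag and Slomka \cite{HKS}. The latter impose a monotonicity condition, which is not available to us. Log-concavity for Kostant partition functions of type $A$ is studied in \cite{HMMS}, and for totally unimodular polytopes by Leake and Mohammadi Yekta \cite{LM}. The two lemmas below may overlap with the tools of \cite{LM}, and we claim no priority for them. We prove them in full, since $M_G$ need not be totally unimodular.

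\begin{lemma}\label{two}
Let $X,Y\subset\Z^p$ be finite. Suppose there is a function $\rho:\Z^p\to\Z^p$ such that $x+\rho(x+x')\in Y$ for all $x,x'\in X$. Then $\#X\leq\#Y$.
\end{lemma}

\begin{proof}
We use induction on $\#X$. The case $\#X\leq1$ is clear, so let $\#X\geq2$. For $w\neq0$ put
\[
X_w=\{x\in X\mid x+w\in X\},
\]
and define $Y_w$ in the same way. A point of $X$ maximizing $\langle w,\cdot\rangle$ is not in $X_w$, so $\#X_w<\#X$.

Let $x,x'\in X_w$. The pairs $(x,x'+w)$ and $(x+w,x')$ of points of $X$ have the same sum. Hence both $x+\rho(x+x'+w)$ and $x+w+\rho(x+x'+w)$ lie in $Y$, which says that $x+\rho(x+x'+w)\in Y_w$. So the hypothesis holds for $X_w$ and $Y_w$ with the function $\rho(\,\cdot+w)$, and by induction $\#X_w\leq\#Y_w$. Summing over all $w\neq0$ gives
\[
\#X(\#X-1)\leq\#Y(\#Y-1),
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{four}
Let $A,B,A',B'\subset\Z^p$ be finite. Suppose there is a function $R:\Z^p\to\Z^p$ such that
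\[
x-R(x-y)\in A'\quad\text{and}\quad y+R(x-y)\in B'\qquad\text{for all }x\in A,\ y\in B.
\]
Then $\#A\cdot\#B\leq\#A'\cdot\#B'$.
\end{lemma}

\begin{proof}
Fix $w\in\Z^p$ and put $X=A\cap(w-B)$ and $Y=A'\cap(w-B')$. Let $x,x'\in X$. The pairs $(x,w-x')$ and $(x',w-x)$ lie in $A\times B$ and have the same difference $\delta=x+x'-w$. The first pair gives $x-R(\delta)\in A'$, and the second gives $w-x+R(\delta)\in B'$. Therefore $x-R(x+x'-w)\in Y$, and Lemma \ref{two} gives $\#X\leq\#Y$. Now sum over $w$.
\end{proof}

\subsection{Application to flows}

Here a \textbf{root} is any of the vectors $\pm\ee_i\pm\ee_j$ with $i\neq j$, or $\pm2\ee_i$.

\begin{lemma}\label{path}
If a finite multiset of roots has sum $2k\ee_1$ with $k\geq1$, then some submultiset has sum $2\ee_1$.
\end{lemma}

\begin{proof}
View each root as an edge with two ends, each end being a vector $\pm\ee_i$. For every $i$, match each end $-\ee_i$ with its own end $+\ee_i$. Exactly $2k$ ends remain unmatched, all equal to $\ee_1$. Start at one of them, and alternately cross an edge and pass to the matched end. No end is visited twice, so the walk stops at another unmatched end. Matched ends cancel, so the roots crossed sum to $2\ee_1$.
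\end{proof}

Call a set $S\subset\Z^n$ \textbf{root-convex} if for all distinct $x,y\in S$ we have $x-y=r\beta$ for a positive integer $r$ and a root $\beta$, and $y+t\beta\in S$ for $t=0,1,\ldots,r$. The pair $(r,\beta)$ is determined by $x-y$. The following sets are root-convex, for any root $\alpha$ and any $i\geq2$:
\[
\N\alpha,\qquad\{0,\ee_1-\ee_i\},\qquad\{0,\ee_1+\ee_i\},\qquad\{0,\ee_1-\ee_i,\ee_1+\ee_i\}.
\]

\begin{proposition}\label{Z}
Let $S_1,\ldots,S_M$ be root-convex, and let $X_m$ be the set of tuples in $S_1\times\cdots\times S_M$ with sum $2m\ee_1$. Assume that each $X_m$ is finite. Then
\[
\#X_{m-1}\cdot\#X_{m'+1}\leq\#X_m\cdot\#X_{m'}\qquad\text{for all }m\leq m'.
\]
In particular, the sequence $(\#X_m)$ is log-concave with no internal zeros.
\end{proposition}

\begin{proof}
Regard the tuples as points of $\Z^{nM}$. Let $\delta$ be a difference of a point of $X_{m'+1}$ and a point of $X_{m-1}$. Write its components as $\delta_e=r_e\beta_e$, taking $r_e=0$ when $\delta_e=0$. Their sum is $2(m'-m+2)\ee_1$. By Lemma \ref{path} there are integers $0\leq t_e\leq r_e$ with $\sum_et_e\beta_e=2\ee_1$. Fix one such choice for each $\delta$ and put $R(\delta)=(t_e\beta_e)_e$. Extend $R$ by zero to all other vectors.

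If $x\in X_{m'+1}$ and $y\in X_{m-1}$, root-convexity gives $x-R(x-y)\in X_{m'}$ and $y+R(x-y)\in X_m$. The inequality now follows from Lemma \ref{four}. The case $m=m'$ is log-concavity. The general case shows that $X_m$ is nonempty whenever $X_{m-1}$ and $X_{m'+1}$ are, which rules out internal zeros.
\end{proof}

\begin{theorem}\label{lc}
For every signed graph $G$ such that $\F_G(2\ee_1)$ is nonempty, the $h^*$-polynomial of $\F_G(2\ee_1)$ is log-concave with no internal zeros. The same holds for the unit flow polytope of every acyclic digraph.
\end{theorem}

\begin{proof}
By Remark \ref{wlog} we may assume the hypotheses of Theorem \ref{hstar}. Take one set $\N\alpha_e$ for each edge $e$ not incident to the vertex $1$. For each $i\geq2$, take $d_i$ copies of $\{0,\ee_1-\ee_i\}$ and $o_i$ copies of $\{0,\ee_1+\ee_i\}$.

Suppose a tuple uses $k_i$ vectors $\ee_1-\ee_i$ and $l_i$ vectors $\ee_1+\ee_i$. Its sum is $2m\ee_1$ exactly when $|\bk|+|\bl|=2m$ and its edge components form a flow with netflow $(0,\bk-\bl)$. By \eqref{coeff}, $\#X_m=h_m^*$, so Proposition \ref{Z} applies. The last sentence of the theorem follows from Example \ref{typeA}.
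\end{proof}

When indegrees equal outdegrees we can say more. For signless graphs this condition gives the Gorenstein flow polytopes studied by Braun and Cornejo \cite{BC}. The corresponding $\gamma$-positivity for graded posets is due to Br\"and\'en \cite{Br}.

\begin{theorem}
Let $G$ be rooted with $d_i=o_i$ for all $i\geq2$, and put $E=d_2+\cdots+d_n$. Then $h_G^*(q)=\sum_m\gamma_mq^m(1+q)^{E-2m}$, where
\[
\gamma_m=\sum_{|\bk|+|\bl|=2m}\ \prod_{i=2}^n\binom{d_i}{k_i,\,l_i,\,d_i-k_i-l_i}K_G(0,\bk-\bl)\ \geq\ 0.
\]
Moreover, the sequence $(\gamma_m)$ is log-concave with no internal zeros.
\end{theorem}

\begin{proof}
In \eqref{ct}, write $(1+s/u_i)(1+su_i)=(1+q)+s/u_i+su_i$ and expand its $d_i$th power. This gives the formula. For the last claim, argue as for Theorem \ref{lc}, using $d_i$ copies of $\{0,\ee_1-\ee_i,\ee_1+\ee_i\}$ in place of the two-element sets.
\end{proof}

\section{The (signed) Chan-Robbins-Yuen polytopes}\label{sec:cry}

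Let $K_n^D$ have all edges $(i,j,\pm)$ with $i<j$. Let $K_n^C$ have in addition a loop at each vertex, and let $K_n^B$ be the same graph with the loop at $i$ standing for $\ee_i$. Following \cite{MM}, set
\[
CRYA_n=\F_{K_{n+1}}(\ee_1-\ee_{n+1}),\qquad CRYC_n=\F_{K_n^C}(2\ee_1),\qquad CRYD_n=\F_{K_n^D}(2\ee_1).
\]
Theorems \ref{hstar} and \ref{lc}, with Example \ref{typeA}, give the following.

\begin{corollary}
For $n\geq2$, the $h^*$-polynomials of $CRYA_n$, $CRYC_n$ and $CRYD_n$ are log-concave. They are given by \eqref{ct} with $d_i=i-2$, and with $o_i=n-i$, $o_i=2n-i$ and $o_i=2n-i-2$, respectively.
\end{corollary}

The first values are below. At $q=1$ they agree with the known product formulas \cite{CKM,Z}.
\[
\begin{array}{c|c|c|c}
n&CRYA_n&CRYC_n&CRYD_n\\ \hline
3&1&1+3q&1+q\\
4&1+q&1+22q+71q^2+34q^3&1+11q+17q^2+3q^3
\end{array}
\]

The final conjecture of \cite{MM} concerns the netflow $\ee_1+\ee_2$, which has two sources. For complete graphs a symmetry reduces it to one source.

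\begin{proposition}
For $n\geq3$ and $G\in\{K_n^B,K_n^C,K_n^D\}$, we have $\vol\F_G(2\ee_1)=2\vol\F_G(\ee_1+\ee_2)$.
\end{proposition}

\begin{proof}
Let $G'$ be $G$ without the edge $(1,2,-)$. Let $Q$ be the polytope of flows on $G'$ whose netflow is $(2-t,t,0,\ldots,0)$ for some real $t$. Since the vertex $2$ has no incoming edge in $G'$, we have $t\geq0$ on $Q$. Forgetting the flow on $(1,2,-)$ identifies $\F_G(2\ee_1)$ with $Q$, and $\F_G(\ee_1+\ee_2)$ with the part of $Q$ where $t\geq1$. Both identifications preserve the lattice.

Exchanging the vertices $1$ and $2$ permutes the edges of $G'$, preserves $Q$, and sends $t$ to $2-t$. One unit of flow on each of $(1,3,-)$ and $(1,3,+)$ gives a point of $Q$ with $t=0$. So the hyperplane $t=1$ does not contain $Q$, and it cuts $Q$ into two parts of equal volume.
\end{proof}

Theorem \ref{lidskii} determines the Ehrhart polynomial for every netflow $\ba(\bb)$, but Theorem \ref{hstar} treats only $2\ee_1$. We end with the question this leaves open.

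\begin{question}
Is the $h^*$-polynomial of $\F_G(\ba(\bb))$ log-concave for every rooted signed graph $G$ and every $\bb\in\N^n$?
\end{question}

\end{document}
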